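\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rmax}{\widetilde{\max}}
\newcommand{\ddb}{\partial\bar{\partial}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[K\"ahler compactification of $\bC^n$ and Morse theory]
{K\"ahler compactification of $\bC^n$ and finite-dimensional Morse theory}
\author{Claude}
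\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhou used $S^1$-equivariant symplectic homology to show that
$(\bP^n,\bP^{n-1})$ is the only compactification of $\bC^n$ by a K\"ahler
submanifold. We give a short proof, valid in every dimension, that uses no
Floer theory and no pseudo-holomorphic curves. A Chern number computation of
Peternell leaves two values, $n$ and $(n-1)/2$, for the Fano index of the
divisor at infinity. The main step is to show that this index divides $n$.
We deduce this from the Morse theory of one function on a finite-dimensional
vector space.
\end{abstract}

\maketitle

\section{Introduction}

Hirzebruch \cite{Hir54} asked which compact complex manifolds $X$ with
$b_2(X)=1$ arise from $\bC^n$ by adding a subvariety $Y$. Since the work of
van de Ven \cite{vdV62} and Brenton--Morrow \cite{BM78}, it has been expected
that $Y$ is smooth only when it is a hyperplane in $\bP^n$. Chi Li and Zhengyi
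Zhou confirmed this under a K\"ahler hypothesis. The purpose of this note is
to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{LZ24}}]\label{thm-main}
Let $X$ be a connected compact complex manifold, and let $Y\subset X$ be a
closed complex submanifold that admits a K\"ahler metric. If $X\setminus Y$ is
biholomorphic to $\bC^n$, then there is a biholomorphism $X\cong\bP^n$ taking
$Y$ to a hyperplane.
\end{thm}

Earlier, the theorem was known for $n\le 6$ \cite{vdV62,Fuj80}. By
\cite{BM78}, $Y$ is an ample divisor and $c_1(Y)$ is an integer multiple $m$
of the first Chern class of its normal bundle. By the theorem of
Kobayashi--Ochiai \cite{KO73}, the whole problem is to prove that $m=n$.

Two approaches are known. Li and Zhou identify $m$ with a Maslov index on the
normal circle bundle of $Y$, and they determine it from positive
$S^1$-equivariant symplectic homology. Their computation rests on a vanishing
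theorem of Seidel--Smith, the Viterbo transfer map and its compatibility with
products, the Gysin sequence of Bourgeois--Oancea, and a Morse--Bott spectral
sequence in Floer theory. Wang \cite{Wan26} has extended this method to
complements of smooth hypersurfaces in $\bP^n$. The second approach uses only
the homology of $\bC^n$. Peternell \cite{Pet24} showed with Chern numbers that
$m=n$ or $n=2m+1$, and Ping Li and Peternell \cite{LP25} deduced the theorem
for $n\not\equiv3\pmod 4$. As far as we know, all previous proofs that cover
every dimension use Floer theory.

Given Peternell's alternative, it is enough to prove that \emph{$m$ divides
$n$}. Our observation is that this weaker statement needs only one periodic
orbit, and that the classical variational method provides it. The key
ingredient is the following theorem about the standard symplectic $\bC^n$.

\begin{thm}\label{thm-div}
Let $M$ be a closed manifold with the $\bZ_2$-homology of $S^{2n-1}$, and let
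$I$ be an open interval. Let $U\subset\bC^n$ be an open set diffeomorphic to
$M\times I$, with projection $\rho\colon U\to I$. Suppose that the Hamiltonian
flow $\phi_t$ of $\rho$ is a free action of $\bR/\bZ$ on $U$. Then the Maslov
index $\mu$ of the loops $t\mapsto\rd\phi_t(p)\in\Sp(2n)$, $p\in U$, divides
$n$.
\end{thm}

The idea of constraining $m$ through the symplectic geometry of $\bC^n$ is
due to Li and Zhou. The Hamiltonian and the linking argument in the proof of
Theorem \ref{thm-div} are those of Hofer and Zehnder \cite{HZ87}, who
simplified Viterbo's proof of the Weinstein conjecture in $\bR^{2n}$
\cite{Vit87}. The reduction to finite dimensions and the index computation
follow Amann, Conley and Zehnder \cite{AZ80,CZ84}. Restricting a Maslov class
by the Morse index of such an orbit goes back to Viterbo's work on Lagrangian
tori \cite{Vit90}. Divisibility of this kind also follows when the hyperplane
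class is invertible in the quantum cohomology of $Y$. That property has been
proved with pseudo-holomorphic curves for various divisors with subcritical
complement \cite{BJ13,BKK23}.

Apart from textbook material, we quote only the Kobayashi--Ochiai theorem and
a Riemann--Roch identity of Libgober--Wood. What we need from \cite{BM78} and
\cite{Pet24} is reproved in \S\ref{sec-prelim}, and no result of \cite{LZ24}
is used. We do not treat the further theorems of \cite{LZ24} on orbifolds,
minimal discrepancies and Ricci-flat metrics.

\section{Preliminaries}\label{sec-prelim}

\subsection{K\"ahler compactifications of $\bC^n$}

Let $(X,Y)$ be as in Theorem \ref{thm-main}, and identify $X\setminus Y$ with
$\bC^n$. If $n=1$, then $Y$ is one point because $\bC$ has one end, so
$X=\bP^1$. From now on $n\ge2$.

We will use a regularized maximum. Fix a smooth convex function $\kappa$ on
$\bR$ with $\kappa(t)=|t|$ for $|t|\ge\frac12$, and put
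$\rmax(a,b)=\frac12\big(a+b+\kappa(a-b)\big)$. Then $\rmax\ge\max$, with
equality when $|a-b|\ge\frac12$. The partial derivatives of $\rmax$ lie in
$[0,1]$, and $\rmax$ of two strictly plurisubharmonic functions is strictly
plurisubharmonic.

\begin{prop}[Brenton--Morrow \cite{BM78}]\label{prop-BM}
The submanifold $Y$ is a connected hypersurface. Put $L=\cO_X(Y)$, and write
$x$ for $c_1(L)$ and for its restriction to $Y$. Then:
\begin{enumerate}
\item $H^*(X;\bZ)=\bZ[x]/(x^{n+1})$ and $H^*(Y;\bZ)=\bZ[x]/(x^n)$.
\item The circle bundle of $L|_Y$ is an integral homology sphere.
\item $L$ is positive. In particular $X$ is K\"ahler and $\int_Yx^{n-1}=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $|z|\to\infty$ along $Y$, Hartogs' theorem shows that no component of
$Y$ has codimension at least two. We have $H^j(X,Y)=H^j_c(\bC^n)=0$ for
$j<2n$, so the restriction $H^j(X)\to H^j(Y)$ is bijective for $j\le2n-2$. In
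particular $Y$ is connected. Since $\bC^n$ is contractible, the Gysin map
\[
H^j(Y)\cong H^{j+2}(X,X\setminus Y)\longrightarrow H^{j+2}(X)
\]
is bijective for $j\ge-1$. The case $j=-1$ gives $H^1(X)=0$. Restriction
followed by the Gysin map is multiplication by $x$, and (1) follows.
Statement (2) follows from (1) and the Gysin sequence of the circle bundle.

For (3), note that $Y$ is K\"ahler and $H^2(Y;\bR)=\bR x$. By the
$\ddb$-lemma there are a sign $\varepsilon=\pm1$ and a Hermitian metric on
$L|_Y$ for which $L^{\varepsilon}|_Y$ has positive curvature. Extend the metric
over $X$, let $s$ be a section of $L$ defining $Y$, and put
\[
\varphi=-\varepsilon\log|s|^2+A|s|^2 .
\]
The form $i\ddb\varphi$ extends over $X$ as a curvature form of
$L^\varepsilon$. At points of $Y$, the form $i\ddb|s|^2$ is semipositive with
kernel $TY$. So for large $A$ the form $i\ddb\varphi$ is positive near $Y$,
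that is, outside some ball in $\bC^n$.

If $\varepsilon=-1$, the restriction of $\varphi$ to a complex affine line
missing this ball is subharmonic and tends to $-\infty$ at infinity. This
contradicts the maximum principle. Hence $\varepsilon=1$, and
$\varphi\to+\infty$ at infinity. Choose $c$ such that $\varphi$ is strictly
plurisubharmonic on $\{\varphi\ge c\}$. Choose $\delta>0$ with
$\delta|z|^2\le1$ on the compact set $\{\varphi\le c+3\}$, and on this set
replace $\varphi$ by $\rmax(\varphi,\,c+1+\delta|z|^2)$. The new function is
smooth and strictly plurisubharmonic on $\bC^n$, and it equals $\varphi$ near
$Y$. It therefore defines a metric of positive curvature on $L$.
\end{proof}

\subsection{The two possible Fano indices}

Define $m\in\bZ$ by $c_1(Y)=mx$. We use the following consequence of the
Hirzebruch--Riemann--Roch theorem \cite[Corollary 2.5]{LW90}: a compact
K\"ahler manifold $Z$ of dimension $d$ with the Betti numbers of $\bP^d$
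satisfies
\begin{equation}\label{eq-LW}
\int_Zc_1(Z)\,c_{d-1}(Z)=\tfrac12\,d(d+1)^2 .
\end{equation}

\begin{prop}[Peternell \cite{Pet24}]\label{prop-Pet}
Either $m=n$, or $n=2m+1$ with $m\ge2$.
\end{prop}

\begin{proof}
Put $b=\int_Yx\,c_{n-2}(Y)$. From $c(X)|_Y=(1+x)\,c(Y)$ we get
$c_1(X)=(m+1)x$ and $\int_Xx\,c_{n-1}(X)=\chi(Y)+b=n+b$. So \eqref{eq-LW},
applied to $Y$ and to $X$, reads
\[
mb=\tfrac12(n-1)n^2,\qquad (m+1)(n+b)=\tfrac12\,n(n+1)^2 .
\]
Subtracting gives $b=\frac12n(3n-1-2m)$. The first equation then becomes
\[
(m-n)(2m+1-n)=0 .
\]
If $n=2m+1$, then $m\ge1$ because $n\ge 2$. If $m=1$ and $n=3$, then
$b=\int_Yx^2=1$, whereas the first equation gives $b=9$.
\end{proof}

\subsection{Maslov indices and Morse--Bott theory}

We give $\bC^n$ the real inner product $\la\cdot,\cdot\ra$ and the symplectic
form $\omega_0=\la i\,\cdot,\cdot\ra$. Hamiltonian vector fields are defined by
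$\iota_{X_H}\omega=-\rd H$, so that $X_H=i\nabla H$ on $\bC^n$. The group
$\Sp(2n)$ deformation retracts onto $U(n)$. The Maslov index is the isomorphism
$\pi_1(\Sp(2n))\to\bZ$ that sends a unitary loop to the degree of its
determinant \cite[\S2.2]{MS17}.

Let $f$ be a smooth function on a finite-dimensional Euclidean space $E$ such
that $|\nabla f|\to\infty$ at infinity. In particular $f$ satisfies the
Palais--Smale condition. A closed connected manifold $\Sigma$ of critical
points is \emph{nondegenerate} if the Hessian has nullity $\dim\Sigma$ along
it. The index of the Hessian is then a constant $\ind\Sigma$. Suppose that
$\epsilon$ is a regular value and that the critical points in
$\{f>\epsilon\}$ form finitely many such manifolds. The Morse--Bott
inequalities \cite{Bot54}, \cite[Chapter I]{Cha93} state that
\begin{equation}\label{eq-MB}
\dim H_j\big(E,\{f\le\epsilon\};\bZ_2\big)\le
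\sum_{f(\Sigma)>\epsilon}\dim H_{j-\ind\Sigma}(\Sigma;\bZ_2)
\qquad\text{for all }j.
\end{equation}

\section{Proof of main results}

We first place the normal circle bundle of $Y$ in the situation of Theorem
\ref{thm-div}. The proof of that theorem begins in \S\ref{ss-action} and makes
no reference to $X$ or $Y$.

\subsection{The normal circle bundle}

\begin{prop}\label{prop-embed}
Let $M$ be the circle bundle of $L|_Y$. Then there are $U$ and $\rho$ as in
Theorem \ref{thm-div} with $\mu=-m$.
\end{prop}

The embedding is an easy case of a theorem of Eliashberg--Gromov \cite{EG91}.
The Maslov index is also computed in \cite{LZ24,Wan26}.

\begin{proof}
Let $\omega$ be a K\"ahler form on $X$. Let $\pr\colon N\to Y$ be the total
space of $L|_Y$, and put $\rho(v)=|v|^2$ for a Hermitian metric. The form
\[
\omega_N=\pr^*(\omega|_Y)+\tfrac{i}{2\pi}\ddb\rho
\]
is K\"ahler near the zero section, and there the Hamiltonian flow of $\rho$ is
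$\phi_t(v)=e^{2\pi it}v$. The forms $\omega$ and $\omega_N$ agree on $Y$ and
give it isomorphic symplectic normal bundles. By the symplectic neighborhood
theorem \cite[\S3.4]{MS17}, for small $\delta>0$ the set $\{\rho<3\delta\}$ is
symplectomorphic to a neighborhood of $Y$ in $X$, by a map fixing $Y$. Thus
$U=\{\delta<\rho<2\delta\}$ embeds symplectically in $(\bC^n,\omega)$, with
image in some ball $\{|z|<R\}$.

Next we replace $\omega$ by $\omega_0$. Write $\omega=i\ddb\psi$ on $\bC^n$.
For large $A$, the function $\psi_0=A(|z|^2-2R^2)$ is less than $\psi-1$ for
$|z|\le R$ and greater than $\psi+1$ for $|z|=2R$. Let $\psi_1$ be
$\rmax(\psi,\psi_0)$ for $|z|\le2R$ and $\psi_0$ elsewhere. Then
$i\ddb\psi_1$ is a K\"ahler form that equals $\omega$ for $|z|\le R$. The
segment joining it to $i\ddb\psi_0=2A\omega_0$ consists of K\"ahler forms, and
$\psi_1-\psi_0$ has compact support. By Moser's argument \cite[\S3.2]{MS17}
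and a dilation, $(\bC^n,i\ddb\psi_1)$ is symplectomorphic to
$(\bC^n,\omega_0)$. So $(U,\omega_N)$ embeds symplectically in
$(\bC^n,\omega_0)$.

It remains to compute $\mu$. Give $U$ the complex structure of $N$. The
invariant Euler vector field trivializes the vertical tangent bundle, so
$\det TU\cong\pr^*\det TY$, and under this isomorphism $\det\rd\phi_t$ is the
identity of each line $\det T_yY$. Since $c_1(Y)=mx$, the smooth line bundles
$\det TY$ and $L^m|_Y$ are isomorphic. Hence $\sigma(v)=v^{\otimes m}$ is a
nowhere vanishing section of $\det TU$, and
\[
(\det\rd\phi_t)\,\sigma(v)=e^{-2\pi imt}\,\sigma(\phi_t(v)).
\]
The embedding in $(\bC^n,\omega_0)$ gives a symplectic frame of $TU$, which we
may deform to a unitary frame. The determinant of this frame is homotopic to
$\sigma$ through nowhere vanishing sections, because $H^1(U;\bZ)=0$ by
Proposition \ref{prop-BM}(2). Therefore $\mu=-m$.
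\end{proof}

\subsection{The action functional and its reduction}\label{ss-action}

Let $M$, $U$, $\rho$ be as in Theorem \ref{thm-div}. Fix a compact interval
$I'\subset I$ of positive length and put $U'=\rho^{-1}(I')$. By the
Jordan--Brouwer theorem, $\bC^n\setminus U'$ has a bounded and an unbounded
component, one on each side of $U'$. After a translation, the bounded
component contains $0$.

Choose a smooth function $h_0\colon I\to[0,1]$, with $h_0'$ supported in $I'$,
that equals $0$ on the bounded side and $1$ on the unbounded side. Put
$h=Ch_0$, where $C>1+\frac{3\pi}2\max_{U'}|z|^2$. By Sard's theorem we can
choose $C$ so that every nonzero integer is a regular value of $h'$. Put
$g(r)=\rmax(C,\frac{3\pi}2r)$ and
\[
H(z)=\begin{cases}
0&\text{on the bounded component},\\
h(\rho(z))&\text{on }U',\\
g(|z|^2)&\text{on the unbounded component}.
\end{cases}
\]
The function $H$ is smooth and nonnegative. It vanishes near $0$, and it
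equals $\frac{3\pi}2|z|^2$ outside a compact set.

Consider loops $z(t)=\sum_jz_je^{2\pi ijt}$ in $W^{1,2}(\bR/\bZ,\bC^n)$. For
loops, $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2$. Put
$D=-i\,\rd/\rd t$ and
\[
q(z)=\tfrac12\la Dz,z\ra=\pi\sum_jj|z_j|^2,\qquad
\cA(z)=q(z)-\int_0^1H(z(t))\,\rd t .
\]
The critical points of the action $\cA$ are the solutions of
$Dz=\nabla H(z)$, that is, the $1$-periodic orbits of $X_H$.

\begin{lem}\label{lem-orbits}
Every $1$-periodic orbit of positive action has the form
$t\mapsto\phi_{kt}(p)$, where $c=\rho(p)$ satisfies
\begin{equation}\label{eq-levels}
h'(c)=k\in\bZ\setminus\{0\}.
\end{equation}
Only finitely many $c$ satisfy \eqref{eq-levels}, and $h''(c)\ne0$ for each of
them.
\end{lem}

\begin{proof}
A constant orbit has action $-H\le0$. An orbit in the unbounded component lies
on a sphere $|z|^2=r$, and its action is
$rg'(r)-g(r)\le\frac{3\pi}2r-g(r)\le0$. In $U'$ the flow is
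$p\mapsto\phi_{h'(\rho(p))t}(p)$. Since the circle action is free, a
nonconstant orbit there is $1$-periodic exactly when \eqref{eq-levels} holds.
The last assertion follows from the choice of $C$, as $h'$ has compact support.
\end{proof}

Let $K\ge1$ be an integer such that $|\nabla^2H|\le2\pi K$ everywhere, in the
operator norm. Let $E$ be the finite-dimensional space of loops with $z_j=0$
for $|j|>K$, and let $P$ be the orthogonal projection of $L^2$ onto $E^\perp$.
The operator $D^{-1}P$ has norm $1/(2\pi(K+1))$. So for each $u\in E$ the map
$v\mapsto D^{-1}P\nabla H(u+v)$ is a contraction of $E^\perp$. Its fixed point
$v(u)$ lies in $W^{1,2}$, and it is the unique solution $v\in E^\perp$ of
\begin{equation}\label{eq-reduce}
P\big(Dz-\nabla H(z)\big)=0,\qquad z=u+v .
\end{equation}
The left side is a smooth map $E\times(W^{1,2}\cap E^\perp)\to E^\perp$. Its
derivative in $v$ is invertible by the same contraction estimate, so $v(u)$ is
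smooth in $u$ by the implicit function theorem. Define
\[
f\colon E\to\bR,\qquad f(u)=\cA(u+v(u)).
\]
By \eqref{eq-reduce},
\begin{equation}\label{eq-grad}
\nabla f(u)=Dz-\nabla H(z)=Du-(1-P)\nabla H(z),\qquad z=u+v(u).
\end{equation}
Hence $u\mapsto u+v(u)$ is a bijection from the critical points of $f$ to the
$1$-periodic orbits, and the critical value is the action.

\begin{lem}\label{lem-f}
The function $f$ has the following properties.
\begin{enumerate}
\item $\|\nabla f(u)\|\to\infty$ as $\|u\|\to\infty$.
\item $f=q$ near $0$.
\item $f(u)\le q(u)$ and $f(u)\le q(u)-\frac{3\pi}2\|u\|^2+C'$ for a constant
$C'$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\nabla H(z)-3\pi z$ is bounded on $\bC^n$. By \eqref{eq-grad},
$\nabla f(u)-(D-3\pi)u$ is bounded on $E$. Since $D-3\pi$ is invertible, (1)
follows. If $u$ is small, then $H$ vanishes near its image, so $v(u)=0$. This
gives (2).

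For (3), split $v(u)=v^++v^-$ into the modes $j>K$ and $j<-K$. The function
$\lambda\mapsto\cA(u+v^-+\lambda v^+)$ is convex because
$|\nabla^2H|\le2\pi K$. It is critical at $\lambda=1$ by \eqref{eq-reduce}.
Comparing its values at $1$ and $0$, we get
\[
f(u)\le\cA(u+v^-)\le q(u)-\int_0^1H(u+v^-)\,\rd t .
\]
Now use $H\ge0$, $H\ge\frac{3\pi}2|z|^2-C'$ and $\|u+v^-\|\ge\|u\|$.
\end{proof}

Write $E=E_-\oplus E_+$, where $E_-$ consists of the modes $j\le0$ and $E_+$ of
the modes $j>0$. Put $\ell=\dim_\bR E_-=2n(K+1)$.

\begin{prop}\label{prop-link}
For all small $\epsilon>0$ we have
$H_{\ell+1}\big(E,\{f\le\epsilon\};\bZ_2\big)\ne0$.
\end{prop}

\begin{proof}
Let $e(t)=(e^{2\pi it},0,\dots,0)$, so that $q(e)=\pi$. Consider the half-ball
of dimension $\ell+1$ and the sphere given by
\[
B=\{u+\lambda e:\ u\in E_-,\ \lambda\ge0,\ \|u\|^2+\lambda^2\le R^2\},
\qquad \Gamma=\{u\in E_+:\ \|u\|=\delta\}.
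\]
We apply Lemma \ref{lem-f}. On the flat face of $B$ we have $f\le q\le0$. On
the round face we have $f\le\pi R^2-\frac{3\pi}2R^2+C'\le0$ if $R$ is large.
On $\Gamma$ we have $f=q\ge\pi\delta^2$ if $\delta$ is small. So for
$0<\epsilon<\pi\delta^2$ the set $\{f\le\epsilon\}$ contains $\partial B$ and
misses $\Gamma$. The relative cycle $B$ meets the closed submanifold $\Gamma$
transversally in the single point $\delta e$. Its class is therefore nonzero in
$H_{\ell+1}(E,E\setminus\Gamma;\bZ_2)$, and hence in
$H_{\ell+1}(E,\{f\le\epsilon\};\bZ_2)$.
\end{proof}

For $c$ and $k$ as in \eqref{eq-levels}, let $\Sigma_c\subset E$ be the set of
critical points corresponding to the orbits in $\rho^{-1}(c)$. It is a
submanifold diffeomorphic to $M$. Indeed, its smooth parametrization by
$p\in\rho^{-1}(c)$ has the smooth left inverse $u\mapsto(u+v(u))(0)$.

\begin{prop}\label{prop-index}
If $K$ is large enough, then each $\Sigma_c$ is nondegenerate, and
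$\ind\Sigma_c$ equals $2nK+2k\mu$ or $2nK+2k\mu+1$.
\end{prop}

\begin{proof}
Let $S(t)$ be a continuous loop of real symmetric operators on $\bC^n$ with
$|S|\le2\pi K$. As in \eqref{eq-reduce}, each $\eta\in E$ determines a unique
$w\in E^\perp$ with $P(D-S)(\eta+w)=0$. Put
\[
T_S\,\eta=(D-S)(\eta+w)\in E .
\]
The operator $T_S$ is symmetric, because
$\la T_S\eta,\eta'\ra=\la(D-S)(\eta+w),\eta'+w'\ra$. It depends continuously
on $S$. Its kernel is isomorphic to the space of $1$-periodic solutions of
$\dot\xi=iS\xi$. Differentiating \eqref{eq-reduce} and \eqref{eq-grad} shows
that the Hessian of $f$ at an orbit $z$ is $T_S$ with $S(t)=\nabla^2H(z(t))$.

Let $z(t)=\phi_{kt}(p)$ with $\rho(p)=c$. We deform $S$ in two steps. The
deformations do not depend on $K$, and to find the indices we need them for
only one point $p$ on each of finitely many levels. So we may take $K$ large
enough that $|S|\le2\pi K$ throughout.

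\emph{Step 1.} For $\tau\in[0,1]$, the loop $z$ is an orbit of the Hamiltonian
$H_\tau=(1-\tau)k\rho+\tau h(\rho)$ on $U$. Put
$S_\tau(t)=\nabla^2H_\tau(z(t))$. The time-one map of $H_\tau$ is
$y\mapsto\phi_{(1-\tau)k+\tau h'(\rho(y))}(y)$. Since $\phi_k$ is the identity,
its differential at $p$ is
\[
\xi\longmapsto\xi+\tau\,h''(c)\,\rd\rho(\xi)\,X_\rho(p).
\]
Thus $T_{S_\tau}$ has nullity $2n-1$ for $\tau>0$ and nullity $2n$ for
$\tau=0$. The case $\tau=1$, which applies to every $p\in\rho^{-1}(c)$, shows
that $\Sigma_c$ is nondegenerate. The index is constant for $\tau\in(0,1]$, and
exactly one nonzero eigenvalue tends to $0$ as $\tau\to0$. So $\ind\Sigma_c$
equals $\ind T_{S_0}$ or $\ind T_{S_0}+1$.

\emph{Step 2.} The fundamental solution of $\dot\xi=iS_0\xi$ is the loop
$t\mapsto\rd\phi_{kt}(p)$, which has Maslov index $k\mu$. It is therefore
smoothly homotopic, through based loops $\Psi$ in $\Sp(2n)$, to
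$\diag(e^{2\pi ik\mu t},1,\dots,1)$. Each $\Psi$ is the fundamental solution
for the symmetric operator $S=-i\dot\Psi\Psi^{-1}$. All solutions are periodic,
so $T_S$ has nullity $2n$ along the homotopy, and its index does not change. At
the end $S=\diag(2\pi k\mu,0,\dots,0)$ commutes with $P$, so $T_S=(D-S)|_E$. On
the $j$-th mode, $|j|\le K$, this operator is multiplication by $2\pi(j-k\mu)$
in the first complex coordinate and by $2\pi j$ in the others. Hence
\[
\ind T_{S_0}=2(K+k\mu)+2(n-1)K=2nK+2k\mu .\qedhere
\]
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm-div}]
Fix $K$ as in Proposition \ref{prop-index}. By Lemma \ref{lem-orbits}, the set
of critical points with $f>0$ is a finite union of manifolds $\Sigma_c$. Take
$\epsilon>0$ as in Proposition \ref{prop-link} and smaller than every positive
critical value. By Lemma \ref{lem-f}(1) we may apply \eqref{eq-MB} in degree
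$\ell+1$. It gives a level $c$ with
\[
H_{\ell+1-\ind\Sigma_c}(M;\bZ_2)\ne0 .
\]
Since $M$ is a homology sphere, $\ell+1-\ind\Sigma_c$ equals $0$ or $2n-1$. By
Proposition \ref{prop-index}, the same number equals $2(n-k\mu)$ or
$2(n-k\mu)+1$. Comparing parities, we find $k\mu=n$ or $k\mu=1$. In both cases
$\mu$ divides $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-BM}(2), Proposition \ref{prop-embed} and Theorem
\ref{thm-div}, $m$ divides $n$. This is impossible if $n=2m+1$ with $m\ge2$. So
Proposition \ref{prop-Pet} gives $m=n$, that is, $c_1(X)=(n+1)c_1(L)$. The
Kobayashi--Ochiai theorem \cite{KO73} states that a compact complex manifold of
dimension $n$ satisfying this equation for an ample line bundle $L$ is
biholomorphic to $\bP^n$. The class $x$ of $Y$ is the positive generator of
$H^2(\bP^n;\bZ)$, so $Y$ is a hyperplane.
\end{proof}

\begin{thebibliography}{BKK23}

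\bibitem[AZ80]{AZ80}
H.~Amann and E.~Zehnder.
Nontrivial solutions for a class of nonresonance problems and applications to
nonlinear differential equations.
{\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 7:539--603, 1980.

\bibitem[BJ13]{BJ13}
P.~Biran and Y.~Jerby.
The symplectic topology of projective manifolds with small dual.
{\em Int. Math. Res. Not.}, 2013(19):4413--4459, 2013.

\bibitem[BKK23]{BKK23}
J.~Bae, J.~Kang, and S.~Kim.
Rabinowitz Floer homology for prequantization bundles and Floer Gysin sequence.
arXiv:2311.17866, 2023.

\bibitem[BM78]{BM78}
L.~Brenton and J.~Morrow.
Compactifications of $\bC^n$.
{\em Trans. Amer. Math. Soc.}, 246:139--153, 1978.

\bibitem[Bot54]{Bot54}
R.~Bott.
Nondegenerate critical manifolds.
{\em Ann. of Math. (2)}, 60:248--261, 1954.

\bibitem[Cha93]{Cha93}
K.-C.~Chang.
{\em Infinite dimensional Morse theory and multiple solution problems}.
Birkh\"auser, Boston, 1993.

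\bibitem[CZ84]{CZ84}
C.~Conley and E.~Zehnder.
Morse-type index theory for flows and periodic solutions for Hamiltonian
equations.
{\em Comm. Pure Appl. Math.}, 37:207--253, 1984.

\bibitem[EG91]{EG91}
Y.~Eliashberg and M.~Gromov.
Convex symplectic manifolds.
In {\em Proc. Sympos. Pure Math.}, volume 52, Part 2, pages 135--162.
Amer. Math. Soc., 1991.

\bibitem[Fuj80]{Fuj80}
T.~Fujita.
On topological characterizations of complex projective spaces and affine
linear spaces.
{\em Proc. Japan Acad. Ser. A}, 56:231--234, 1980.

\bibitem[Hir54]{Hir54}
F.~Hirzebruch.
Some problems on differentiable and complex manifolds.
{\em Ann. of Math. (2)}, 60:213--236, 1954.

\bibitem[HZ87]{HZ87}
H.~Hofer and E.~Zehnder.
Periodic solutions on hypersurfaces and a result by C.~Viterbo.
{\em Invent. Math.}, 90:1--9, 1987.

\bibitem[KO73]{KO73}
S.~Kobayashi and T.~Ochiai.
Characterizations of complex projective spaces and hyperquadrics.
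{\em J. Math. Kyoto Univ.}, 13:31--47, 1973.

\bibitem[LP25]{LP25}
Ping Li and T.~Peternell.
Compactification of homology cells, Fujita's conjectures and the complex
projective space.
arXiv:2502.01072, 2025.

\bibitem[LW90]{LW90}
A.~Libgober and J.~Wood.
Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy
types.
{\em J. Differential Geom.}, 32:139--154, 1990.

\bibitem[LZ24]{LZ24}
Chi Li and Zhengyi Zhou.
K\"ahler compactification of $\bC^n$ and Reeb dynamics.
arXiv:2409.10275, 2024.

\bibitem[MS17]{MS17}
D.~McDuff and D.~Salamon.
{\em Introduction to symplectic topology}.
Oxford University Press, third edition, 2017.

\bibitem[Pet24]{Pet24}
T.~Peternell.
Compactifications of $\bC^n$ and the complex projective space.
arXiv:2410.07207, 2024.

\bibitem[vdV62]{vdV62}
A.~van de Ven.
Analytic compactifications of complex homology cells.
{\em Math. Ann.}, 147:189--204, 1962.

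\bibitem[Vit87]{Vit87}
C.~Viterbo.
A proof of Weinstein's conjecture in $\bR^{2n}$.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 4:337--356, 1987.

\bibitem[Vit90]{Vit90}
C.~Viterbo.
A new obstruction to embedding Lagrangian tori.
{\em Invent. Math.}, 100:301--320, 1990.

\bibitem[Wan26]{Wan26}
Hairun Wang.
Projective compactifications of hypersurface complements.
arXiv:2610.38376, 2026.

\end{thebibliography}

\end{document}
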